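# Arm exponents of the planar fuzzy Potts model: A shorter proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color the clusters of critical planar FK percolation with cluster weight $q\in[1,4)$ independently, red with probability $r$ and blue otherwise. Assuming that FK percolation converges to a conformal loop ensemble, Köhler-Schindler and Lehmkuehler computed the polychromatic arm exponents of this model in the plane and all its arm exponents in the halfplane. We give a shorter proof of both theorems under the same assumption. On the lattice, we glue arms by recoloring a bounded number of clusters, and we need no a priori multi-arm bound for the coloring. In the continuum, all the exponents come from one telescoping product of local martingales, so no SLE arm exponent has to be imported.

## 1. Introduction

### 1.1. Colored FK clusters and their arm exponents

The fuzzy Potts model (see [Häg99]) is built in two stages. One samples a critical FK percolation with cluster weight $q$, and then colors each cluster independently, red with probability $r$ and blue otherwise. We consider it on $\mathbb Z^2$, and on $\mathbb Z\times\mathbb Z_+$ with free boundary conditions. Throughout, $q\in[1,4)$ and $r\in(0,1)$. We set $\kappa=4\arccos(-\sqrt q/2)/\pi\in[8/3,4)$, $\kappa'=16/\kappa$ and
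$$
\rho=\kappa-4-\frac2\pi\arctan\Big(\frac{\sin(\pi\kappa/2)}{1+\cos(\pi\kappa/2)-1/r}\Big)\in(-2,\kappa-4),
$$
where the arctangent takes values in $(0,\pi)$.

Let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$ and $\Lambda_{m,n}=\Lambda_n\setminus\Lambda_{m-1}$. For a color sequence $\tau\in\{R,B\}^k$, let $p_\tau(m,n)$ be the probability that $\Lambda_{m,n}$ is crossed by $k$ disjoint nearest-neighbor paths whose colors, read counterclockwise, are given by $\tau$. Define $p^+_\tau(m,n)$ likewise in the halfplane, reading from the right. Let $I(\tau)$ be the number of color changes of $\tau$ as a cyclic word, and let $I^+(\tau)$ be one plus its number of color changes as a linear word.

The next two theorems are the main results of [KL25]. Both assume the FK conformal invariance conjecture for the given $q$, which we recall as Conjecture 2.4.

**Theorem 1.1.** *If $I(\tau)=2j>0$, then $p_\tau(m,n)=(m/n)^{\alpha_{2j}+o(1)}$ as $n/m\to\infty$ with $m\ge k$, where*
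$$\alpha_{2j}=\frac{16j^2-(\kappa-4)^2}{8\kappa}.$$

**Theorem 1.2.** *If $\tau$ starts with $R$, then $p^+_\tau(m,n)=(m/n)^{\alpha^+_{I^+(\tau)}+o(1)}$ as $n/m\to\infty$ with $m\ge k$, where*
$$\alpha^+_{2j}=\frac{2j(2j+\kappa/2-2)}{\kappa},\qquad \alpha^+_{2j-1}=\frac{(2j+\rho)(2j+\rho+2-\kappa/2)}{\kappa}.$$
*If $\tau$ starts with $B$, the same holds with $1-r$ in place of $r$.*

For $q=2$ the conjecture is a theorem [Smi10, KS16, KS19], so the results are then unconditional. Convergence results for all $q\in[1,4)$ have been announced in [Ope26]; we do not use them. The monochromatic exponent in the plane was found in [LSYZ24].

### 1.2. Comparison with earlier work

Like the derivation for percolation [SW01], the proof in [KL25] has three parts. We keep this division and shorten each part.

(i) *Quasi-multiplicativity.* In [KL25] this rests on a hierarchy of 'almost-arm' events and on a priori two- and three-arm bounds. We use one qualitative lemma: two interfaces do not first hit a given curve at nearby points. The arms are then rerouted along paths with few closed edges, which can be recolored at bounded cost.

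(ii) *Convergence of the interface.* In [KL25] this uses five- and six-arm bounds for the coloring and several lemmas on the topology of loops. Here the lemma from (i) and the fact that nearby large FK clusters touch are enough.

(iii) *Continuum exponents.* In [KL25] these are imported from Wu [Wu18], and the force points are adjusted through three imaginary geometry comparisons and distortion estimates. We compute them directly, for interior and boundary points at once.

Several ideas below are not ours. From [KL25] we take the principle of ignoring the colors of boundary clusters, the trapping of the interface between chains of loops, and the use of Menger's theorem for repeated colors. Separation by exploration and the iteration in Theorem 3.2 go back to Kesten [Kes87]; see also [Nol08]. Crossings by boundedly many clusters appear in [DMT21]. The martingales are those of [SW05], and they were applied to arm exponents in [MW17, WZ17, Wu18]. Our telescoping product replaces the induction of the last two papers.

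A model-independent approach to arm separation was recently given in [GMM26]. Its gluing step needs crossing bounds conditionally on the explored colors, which are not available for the fuzzy Potts model.

### 1.3. Overview

- Section 2 states the external inputs, which come from [DST17, DMT21, MSW17, MSW21] and are also inputs of [KL25]. No result proved in [KL25] is used.
- Section 3 proves a gluing estimate and quasi-multiplicativity.
- Section 4 proves convergence of the interface.
- Section 5 contains the SLE computation.
- Section 6 combines these results and proves both theorems.

**Notation.** We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $q$, $r$ and $\tau$. For a box $Q$, $\lambda Q$ is the concentric box scaled by $\lambda$. We omit integer parts.

## 2. Background

### 2.1. FK percolation

Let $\mathbb G$ be $\mathbb Z^2$ or $\mathbb Z\times\mathbb Z_+$. In the halfplane, annuli centered on the axis are half-annuli, and their circuits are half-circuits with both ends on the axis. A *strong* path makes nearest-neighbor steps, and a *weak* path may also make diagonal steps. We use the FKG inequality, the domain Markov property and finite energy [Gri06], together with the following results.

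**(F1) Crossings** [DMT21, Theorem 1.2]. If two opposite sides of a discrete quad are at extremal distance at most $L$, they are joined by an open path with probability at least $c(L)>0$, under any boundary conditions. The same holds for dual-open paths. In particular, open and dual one-arm probabilities decay polynomially.

**(F2) Mixing** [DST17]. For an event determined by the edges of a box $Q$, the probabilities under any two boundary conditions on $2Q$ are within a constant factor. By (F1), the usual proof with open and dual circuits also covers half-boxes along a free boundary.

**(F3) Six arms** [DMT21, Corollary 6.7]. The probability that $\Lambda_{m,n}\subset\mathbb Z^2$ is crossed by six disjoint arms of types open, dual, dual, open, dual, dual is $\lesssim(m/n)^{2+c}$ for some $c>0$.

The next two lemmas are standard consequences. Both hold under arbitrary boundary conditions.

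**Lemma 2.1.** *For $\eta>0$ there is $N$ such that, with probability at least $1-\eta$, a rectangle of bounded aspect ratio is crossed the long way by a strong path with at most $N$ closed edges.*

*Proof.* Reveal the vertices that can be reached from one short side using at most $i$ closed edges. If they do not include a vertex of the opposite side, the region beyond them is a quad of bounded extremal distance. By (F1), with conditional probability at least $c$, one more closed edge suffices. So the required number of closed edges has a geometric tail. ∎

We call a path or circuit *cheap* if its number of closed edges is bounded independently of the scale. A cheap path meets boundedly many clusters and is crossed by boundedly many edge-disjoint dual-open paths.

**Lemma 2.2.** *For $\eta>0$ there is $\delta>0$ such that, for every box $Q$ of large radius $u$, the following has probability at least $1-\eta$. If $v,v'\in\frac12Q$ are within distance $\delta u$ and both are joined to $\partial Q$ by open paths, then their clusters in $\omega|_Q$ are equal or adjacent.*

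*Proof.* By Lemma 2.1 we may assume that at most $N$ clusters of $\omega|_Q$ join $\frac12Q$ to $\partial Q$. Let $C,C'$ be two of them that are not adjacent. A *contact* is a face with a corner in each of them.

Suppose there are at least $M$ contacts. Pick one, and a third corner $x$ of it. Close all edges of $Q$ at $x$, except for one edge to $C$, which we open. In the new configuration, $x$ is the only vertex of $C\cup\{x\}$ adjacent to $C'$. Each configuration thus has at least $M/4$ images, and each image has $O(N^2)$ preimages. By finite energy this case has probability $O(N^2/M)$. We fix $M$ large.

Now choose $1/8=\delta_0\gg\delta_1\gg\dots\gg\delta_{M}=\delta$. By (F2), (F3) and a union bound, we can arrange that with high probability no point of $\frac12Q$ has the six arms between radii $2\delta_{i+1}u$ and $\delta_iu$, for any $i$. Suppose $v\in C$, $v'\in C'$, and there are fewer than $M$ contacts. Then one of these annuli around $v$ contains no contact. Open crossings in $C$ and $C'$ split it into two sectors. By Menger's theorem and duality, each sector has two disjoint dual crossings. This gives the excluded six arms. ∎

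### 2.2. Fuzzy Potts model

Enumerate the vertices of $\mathbb G$ and give them independent labels, red with probability $r$. For a subgraph $G$, let $\sigma^G$ color each cluster of $\omega|_G$ by the label of its first vertex. Then $\sigma^{\mathbb G}$ is the fuzzy Potts model. A cluster that is unaffected by a change of $G$ or $\omega$ keeps its color.

Until the final proof we fix an *alternating* color sequence of length $k$, with $k$ even in the plane. We also fix a convention: either all arms are strong, or the arms of one chosen color may be weak. Define
$$\pi(m,n)=\mathbb P\big(\sigma^{\Lambda_{m,n}}\text{ has these arms across }\Lambda_{m,n}\big).$$

An *interface* is a dual path with red vertices on one side and blue vertices on the other. At a face whose corners alternate in color, we regard the corners of the weak color as connected. If all arms are strong, we pick either color for this role. After rounding their turns, the interfaces are disjoint simple curves. They cross only closed edges, and they do not cross arms.

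Let $E(m,n)$ be the event that $\sigma^{\Lambda_{m,n}}$ has the arms after *some* recoloring of the clusters touching $\partial\Lambda_m\cup\partial\Lambda_n$. It depends only on the edges and labels in $\Lambda_{m,n}$.

**Lemma 2.3.** *If $G\supset\Lambda_{m,n}$ and $\sigma^G$ has the arms across $\Lambda_{m,n}$, then $E(m,n)$ holds. Moreover, $\mathbb P(E(m,n))\asymp\pi(m,n)$.*

*Proof.* The two colorings agree off the boundary clusters, which gives the first claim. For the second, cut each arm at its last vertex whose cluster touches $\partial\Lambda_m$, and at the first vertex from there on whose cluster touches $\partial\Lambda_n$. Complete it by open paths. Now at most $2k$ boundary clusters need the right color, and this has conditional probability at least $(r\wedge(1-r))^{2k}$. ∎

With (F2), it follows that
$$\pi(m,n)\lesssim\pi(m',n')\ \text{ for } m\le m'\le n'\le n,\qquad \pi(\ell,n)\lesssim\pi(\ell,m)\,\pi(2m,n).\tag{2.1}$$
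Using (F1) to build $k$ open arms separated by dual arms, we also get, for large $m$,
$$\pi(m,n)\gtrsim(m/n)^C.\tag{2.2}$$

### 2.3. CLE percolations

Let $D=[-10,10]^2$, and let $a$ and $b$ be the midpoints of its left and right sides. They split $\partial D$ into an upper and a lower arc. Let $D_n=D\cap n^{-1}\mathbb Z^2$. We only need the conjecture for this domain.

**Conjecture 2.4.** *The cluster boundaries of critical FK percolation on $D_n$ with free boundary conditions converge in law to a nested $\mathrm{CLE}_{\kappa'}$ in $D$. Jointly, the boundary-touching loops converge to the boundary-touching loops.*

Here two loop collections are $\varepsilon$-close if their loops of diameter larger than $\varepsilon$ can be matched within uniform distance $\varepsilon$, up to parametrization.

**Theorem 2.5** ([MSW17, MSW21]). *Color the outermost loops of a $\mathrm{CLE}_{\kappa'}$ in $D$ independently, red with probability $r$. There is a simple curve $\gamma$ from $a$ to $b$ with the following properties.*

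*(a) It is an $\mathrm{SLE}_\kappa(\kappa-6-\rho,\rho)$, with the weight $\rho$ on its right.*

*(b) Almost surely, for each excursion of $\gamma$ from the lower arc and each $\varepsilon>0$, the $\varepsilon$-neighborhood of the excursion contains a path made of finitely many pieces of outer boundaries of blue loops. This path starts and ends on $\partial D$ within $\varepsilon$ of the endpoints of the excursion, and its first and last loops have diameter less than $\varepsilon$. The same holds for the upper arc and red loops.*

Part (a) is [MSW17, Theorem 7.2] with [MSW21, Theorem 1.2]. Part (b) comes from the proof of [MSW17, Proposition 6.1]. The end loops can be taken small because, by [MSW17, Theorem 7.2], no loop to the right of $\gamma$ contains an endpoint of the excursion. We follow the formulation recorded in [KL25, Section 2.6]. We also use the standard fact, recalled there, that no point of $\partial D$ is visited twice by the loops of a $\mathrm{CLE}_{\kappa'}$.

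## 3. Discrete ingredients: Gluing and quasi-multiplicativity

This section treats the plane and the halfplane together. It does not use Conjecture 2.4.

### 3.1. Plans and quasi-multiplicativity

We will extend arms in several ways, so we set up one construction that covers them all. On each of $\partial\Lambda_{m/2}$ and $\partial\Lambda_{2n}$, mark evenly spaced *ports*: one for each arm and one for each gap between consecutive arms, in their natural order.

Let $G\supset\Lambda_{m/2,2n}$. A *plan* around $\Lambda_{m,n}$ is a drawing of red, blue and dual polygonal lines in the rest of $G$. The colored lines are attached to the ports of the arms of their color, and the dual lines to the ports of the gaps. We require that lines of different kinds are disjoint. We also require that, once corresponding ports are joined radially, the dual lines separate the red lines from the blue lines in $G$.

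A plan has *size* $M$ if its lines can be followed by concatenating long crossings of $M$ lattice rectangles of bounded aspect ratio, with rectangles of different kinds disjoint. It is *realized* if $\sigma^G$ has strong paths of the right colors following the colored lines, joined from port to port by the $k$ arms. The law of $\omega$ is either the measure on $\mathbb G$, or the free measure on a square $G\supset\Lambda_{4n}$ in $\mathbb G$.

**Proposition 3.1.** *There is $c>0$ such that for every $\eta>0$ there are $c_\eta>0$ and $m_\eta$ with the following property. For $m\ge m_\eta$ and $n\ge100m$, a plan of size $M$ is realized with probability at least*
$$c_\eta\,c^M\,\big(\pi(m,n)-\eta\,\pi(8m,n/8)\big)_+.$$
*For a plan around two concentric annuli separated by a ratio of at least $8$, the same holds with the product of the two brackets.*

We postpone the proof and first draw the main consequence.

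**Theorem 3.2.** *There is $m_0$ such that $\pi(\ell,n)\asymp\pi(\ell,m)\pi(m,n)$ for $m_0\le\ell\le m\le n$. Moreover, for $m\ge m_0$ and $n\ge100m$, a plan of bounded size around $\Lambda_{m,n}$ is realized with probability $\gtrsim\pi(m,n)$.*

*Proof.* Let $\pi_i=\pi(8^im,8^{-i}n)$, with $\pi_i=0$ once the annulus is empty. Radial lines out to the boundary of $\Lambda_{m,n}$ form a plan of size $O(i)$ around the $i$-th annulus. Hence
$$\pi_i\le C_\eta K^i\pi_0+\eta\,\pi_{i+1}\qquad(i\ge1),$$
with $K$ independent of $\eta$. For the last indices, where the ratio of the radii is below $100$, this follows from (2.2). Taking $\eta=1/(2K)$ and iterating gives $\pi(8m,n/8)\le C_1\pi(m,n)$ for large $m$.

Now take $\eta=1/(2C_1)$. The bracket in Proposition 3.1 is then at least $\pi(m,n)/2$, which proves the second claim. By (2.1), we also see that changing the radii by bounded factors changes $\pi$ by a bounded factor.

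The upper bound in the first claim thus follows from (2.1). For the lower bound, use the radial plan around $\Lambda_{4\ell,m/4}$ and $\Lambda_{4m,n/4}$. If one of the two ratios is bounded, the previous paragraph and (2.2) suffice. ∎

### 3.2. Separation of interfaces

Let $Q\subset G$ be a full box of radius $u$, and let $L$ be a deterministic closed subset of the plane. A *strand* is a piece of an interface of $\sigma^G$ that runs inside $Q$ from $\partial Q$ to $\partial Q$. The *entrance point* of an oriented strand is its first point in $L$.

**Lemma 3.3.** *For $\eta>0$ there is $\delta>0$ such that the following holds for large $u$, uniformly in $G$, $L$ and the edges and labels outside $Q$. With conditional probability at least $1-\eta$, no two distinct strands, however oriented, have entrance points in $\frac18Q$ within distance $\delta u$ of each other.*

*Proof.* We discard finitely many events of small probability. By Lemma 2.2, choose $\delta_1<1/32$ so that its conclusion holds in the box $\frac12Q$ for vertices within distance $4\delta_1u$. By Lemma 2.1, we may assume that at most $N$ oriented strands reach $\frac12Q$.

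*Step 1: Cheap circuits around all points.* Let $M$ be maximal with $4^{M+1}\delta\le\delta_1$. Around each point of a grid of mesh $\delta u$ in $\frac14Q$, consider the annuli with radii $4^i\delta u$ and $2\cdot4^i\delta u$, for $1\le i\le M$. Choose $N_0$ so that each annulus, conditionally on all other edges, contains a circuit with at most $N_0$ closed edges with probability at least $1-2^{-12}$.

For a given grid point, the probability that half of the annuli fail is at most $2^M2^{-6M}$. There are $O(\delta_1^{-2}2^{4M})$ grid points. So as $\delta\to0$, with probability tending to one, every grid point has at least $M/2$ such circuits.

*Step 2: Exploring one strand.* Reveal all clusters of $\omega|_G$ that are not contained in the interior of $\frac12Q$, together with their colors. This determines the list of oriented strands that reach $\frac12Q$. Fix an index at most $N$, and trace the corresponding strand $I$ until its entrance point $x$, revealing whole clusters as they are needed. Let $\mathcal K(I)$ be the revealed set. Off $\mathcal K(I)$ we have an FK percolation with free boundary conditions and independent colors.

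Suppose $x\in\frac18Q$, and take the grid point nearest to $x$. By monotonicity and the one-arm bound, the probability that an unrevealed cluster crosses $\sqrt M$ consecutive annuli is $O(M2^{-c\sqrt M})$. Outside this event we can select $\sqrt M/4$ of the circuits that meet pairwise disjoint sets of unrevealed clusters. Each of these sets has at most $N_0+1$ elements. So with probability tending to one, one set is entirely red and another is entirely blue.

After a union bound over the index, we may therefore assume the following for all such $I$:

$(*)$ No monochromatic weak path avoiding $\mathcal K(I)$ goes from within distance $2\delta u$ of $x$ to distance $\delta_1u$.

*Step 3: Conclusion.* Suppose that $I$ and $I'$ have entrance points $x,x'\in\frac18Q$ within distance $\delta u$. Consider the side of $I$ in $Q$ that does not contain $I'$, and the side of $I'$ that does not contain $I$. A strong path in $Q$ between these two sides has at least two closed edges. By the choice of $\delta_1$, one of the sides has no vertex within $2\delta_1u$ of $x$ that is connected to $\partial(\frac12Q)$.

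Say this is the side of $I'$; otherwise exchange the two strands. The vertices along this side of $I'$ form a monochromatic weak path from $x'$ to $\partial Q$. Within distance $\delta_1u$ of $x$, their clusters lie in the interior of $\frac12Q$ and are separated from $I$ by $I'$. They therefore avoid $\mathcal K(I)$, which contradicts $(*)$. ∎

### 3.3. Gluing by recoloring

*Proof of Proposition 3.1.* Let $A=\Lambda_{m,n}$. We describe the construction at the outer end of $A$. The inner end is treated in the same way inside $\Lambda_{m,4m}$, with directions reversed. If $\sigma^A$ has the arms, choose in each gap an interface crossing $A$. We call these interfaces *walls* and orient them outwards.

*Step 1: A layer in which the walls are far apart.* In this step, 'likely' means that the conditional probability of failure, given the edges and labels outside $\Lambda_{n/4,n}$, is at most a small multiple of $\eta$.

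For $s\in[n/2,3n/4]$, consider pieces of interface that hit $\partial\Lambda_s$ and whose endpoints are at distance at least $n/8$ from it. Call $s$ *separating* if the first hitting points of disjoint such pieces are at distance at least $\delta n$ from each other and, in the halfplane, from the axis. For small $\delta$, each given $s$ is likely to be separating. Indeed, by (F1) it is likely that no long dual path comes close to $(\pm s,0)$. The rest of $\partial\Lambda_s$ is covered by boundedly many boxes, to which we apply Lemma 3.3 with $L=\partial\Lambda_s$.

Apply Lemma 2.1 to a grid of rectangles much smaller than $\delta n$. It is then likely that at most $N$ edge-disjoint dual-open paths of diameter at least $\delta n/10$ meet $\Lambda_{n/2,3n/4}$. We take $N\gg1/\delta$ and cut this annulus into $3N$ layers $\Lambda_{s,s+h}$ of equal width $h$. By Markov's inequality, it is likely that $s$ is separating for at least half of the layers. It is also likely that all rectangles of a grid much finer than $h$ have cheap crossings.

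Suppose all these events occur. For each layer and each wall, consider the piece of the wall between its first hits of $\partial\Lambda_s$ and $\partial\Lambda_{s+h}$. These pieces are edge-disjoint. Hence there is a layer with $s$ separating in which they all have diameter at most $\delta n/10$. Stop the walls and the arms when they first hit $\partial\Lambda_{s+h}$. Inside the layer, the stopped walls lie in well-separated boxes, one for each wall. Then run the stopped paths backwards and do the same at the inner end.

The arms imply $E(8m,n/8)$, which is determined away from both ends. By Lemma 2.3, the probability that the arms exist and a likely event fails is at most $\eta\,\pi(8m,n/8)$. The layers and boxes can be chosen from a family whose size depends only on $\eta$. We can thus fix them so that the event $F$ just described satisfies
$$\mathbb P(F)\ge c_\eta\big(\pi(m,n)-\eta\,\pi(8m,n/8)\big).$$
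This event is determined by the edges and labels of $A$. By (F2), the bound also holds under the free measure on a square.

*Step 2: Forcing the lines.* Split the layer into three sublayers of equal width, numbered outwards. The *corridor* of an arm is the region between its two neighboring walls, where the axis counts as a wall. In each corridor, away from the boxes, fix a rectangle that crosses the first two sublayers radially.

We enlarge the plan by $C_\eta$ rectangles, keeping different kinds disjoint:

- The dual line of each gap is prolonged from its port to the third sublayer, where it runs transversally across the whole box of the wall.
- The colored line of each arm is prolonged, away from the boxes, to the second sublayer, where it runs transversally across the radial rectangle.

Condition on the edges outside the dual rectangles. The event that all these rectangles have dual crossings is decreasing and has probability at least $c^{M+C_\eta}$. By the FKG inequality and Strassen's theorem, we can close some of their edges so as to obtain the conditional law given this event. In the same way, we then open edges in the colored rectangles so that they all have open crossings.

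Call the result $\omega'$. After decreasing $c$, its law has density at most $c^{-M-C_\eta}$ with respect to that of $\omega$. On $F$, the stopped walls are still dual-open and are now connected to the dual lines. No edge in or between the two first sublayers has changed.

*Step 3: Rerouting the arms.* As functions of $\omega'$, choose cheap simple circuits $\Gamma^-$ and $\Gamma^+$ in the first sublayers at the inner and outer ends. Choose also a cheap crossing of each radial rectangle and an open crossing of each colored rectangle. On $F$ this is possible, since no edge of these regions was closed. Call a cluster of $\omega'|_G$ *marked* if it meets one of the chosen paths. There are at most $M+C_\eta$ marked clusters.

Let $P$ be an arm. The circuit $\Gamma^+$ meets its corridor in a number of arcs. An arc with both ends on the same wall cuts off a pocket that contains neither end of $P$. Follow $P$ outwards, and whenever it meets such an arc, move along the arc to the last point of $P$ on it. Stop upon reaching an arc that joins the two walls. The resulting path never goes outside $\Gamma^+$. The last arc meets the radial crossing, which in turn meets the forced open path.

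After doing the same at the inner end, we have a path from port to port, which is strong if $P$ is. Each of its vertices either lies in a marked cluster, or is a vertex of $P$ whose cluster lies strictly between $\Gamma^-$ and $\Gamma^+$. In the second case the cluster is also a cluster of $\omega|_A$, so it has the right color. The walls and dual lines ensure that no cluster is asked to take both colors. Hence the plan is realized in $\omega'$ after some recoloring of the marked clusters.

*Step 4: Recoloring.* Consider the event that there are at most $M+C_\eta$ marked clusters and that some recoloring of them realizes the plan. By the density bound, its probability under the original law is at least $c^{M+C_\eta}\mathbb P(F)$. It does not depend on the colors of the marked clusters. Given everything else, these colors are the required ones with probability at least $(r\wedge(1-r))^{M+C_\eta}$. This proves the claim for one annulus.

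For two annuli, the probability that both events $F$ occur is comparable to the product of their probabilities, by (F2). We then perform Steps 2–4 at all four ends. ∎

## 4. Convergence of the interface

From now on we assume Conjecture 2.4. Surround $D_n$ by a layer of vertices that are red along the upper arc and blue along the lower arc. Let $\gamma_n$ be the resulting interface from $a$ to $b$, with either convention for diagonals. By Skorokhod's theorem, we may assume that the loops converge almost surely. We also couple the colors so that each outermost CLE loop eventually has the color of the corresponding cluster.

**Theorem 4.1.** *In this coupling, $\gamma_n\to\gamma$ in probability, uniformly up to parametrization.*

*Proof. Step 1: Blue paths along excursions.* Take an excursion and a path $\lambda$ as in Theorem 2.5(b). Choose closely spaced points along $\lambda$, and for each of them a vertex at the corresponding place on the discrete loop. We claim that, with high probability, consecutive vertices are joined by blue strong paths of diameter at most $\varepsilon$.

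A point of $\lambda\cap\partial D$ is visited by only one loop, and only once. Near such a point, two consecutive vertices therefore lie along a short arc of one discrete loop, and its cluster contains an open path following this arc. By compactness, the rest of $\lambda$ is at positive distance from $\partial D$. There we apply Lemma 2.2 in finitely many boxes, which are small compared with $\varepsilon$ and with the loops involved. Once the spacing is small enough, consecutive vertices have equal or adjacent local clusters. Both clusters are blue, so the claim follows.

The first and last clusters are small, and they touch the boundary by Conjecture 2.4. We thus obtain a blue strong path within $O(\varepsilon)$ of the excursion that joins the lower arc near one endpoint to the lower arc near the other.

*Step 2: The trace of $\gamma_n$.* Apply Step 1 to the finitely many excursions of diameter larger than a small threshold, and concatenate with the blue boundary layer. This gives a blue strong path from $a$ to $b$ in a small neighborhood of $\gamma$. There is likewise a red one, and $\gamma_n$ lies between the two. Since $\gamma$ is a simple curve, the enclosed region shrinks to $\gamma$ with the neighborhood. Therefore $\sup_t\operatorname{dist}(\gamma_n(t),\gamma)\to0$ in probability.

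*Step 3: No backtracking.* Parametrize the curves by $[0,1]$, and extend $\gamma^{-1}$ to a continuous map $f$ from the plane to $[0,1]$. With $f_n=f\circ\gamma_n$, Step 2 gives $\|\gamma_n-\gamma\circ f_n\|_\infty\to0$. It remains to show that, for fixed $t_1<t_2$, the probability that $f_n$ crosses $[t_1,t_2]$ upwards twice tends to zero.

By passing to a subinterval, we may assume that $\gamma[t_1,t_2]$ avoids $\partial D$. Consider horizontal or vertical lines $L$ separating $\gamma(t_1)$ from $\gamma(t_2)$. For all but countably many of them, this arc crosses $L$ immediately after its first hit $x$. Take a box $Q\subset D$ that contains neither endpoint of the arc and has $x$ in the interior of $\frac18Q$. Two upward crossings would give two distinct strands whose entrance points both tend to $x$. By Fubini's theorem, up to an arbitrarily small probability, $(L,Q)$ can be taken from a fixed finite family. Lemma 3.3 concludes the proof. ∎

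## 5. Continuum exponents via a product of martingales

In this section $\gamma$ is an $\mathrm{SLE}_\kappa(\rho_-,\rho_+)$ in $\mathbb H$ from $0$ to $\infty$, with $\rho_-=\kappa-6-\rho$ and $\rho_+=\rho$. Both weights lie in $(-2,\kappa/2-2)$, so $\gamma$ is simple and hits both halflines arbitrarily far out [MS16]. Its Loewner maps $g_t$, driving function $W$ and force points $V^\pm$ satisfy
$$dW=\sqrt\kappa\,dB+\sum_\pm\frac{\rho_\pm\,dt}{W-V^\pm},\qquad dV^\pm=\frac{2\,dt}{V^\pm-W}.$$

### 5.1. The telescoping identity

Fix a point $z$ in $\mathbb H$ or in $(0,\infty)$. Until $z$ is swallowed, we use the following notation.

| | interior case | boundary case |
|---|---|---|
| $X$ | $\operatorname{Im}g_t(z)$ | $g_t(z)-V^+$ |
| $U$ | $\prod_\pm\lvert g_t(z)-V^\pm\rvert^{\rho_\pm/(2\kappa)}$ | $(g_t(z)-V^-)^{\rho_-/(2\kappa)}$ |
| $\theta$ | $0$ | $\rho$ |
| $h(\nu)$ | $\nu(\nu+8-2\kappa)/(8\kappa)$ | $\nu(\nu+4-\kappa)/(4\kappa)$ |
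| $K$ | $k-1$ | $k$ |
| $\alpha$ | $\alpha_k$ | $\alpha_k^+$ |

In both cases, set $Z=g_t(z)-W$, $S=X/|Z|\in(0,1]$ and $\Upsilon=X/|g_t'(z)|$. The process $\Upsilon$ is nonincreasing. By Koebe's theorem, it is within a factor $4$ of $\operatorname{dist}(z,\gamma[0,t])$. By Itô's formula, or by [SW05, Theorem 6],
$$M^\nu=\Upsilon^{-h(\nu)}X^{f(\nu)}|Z|^{\nu/\kappa}U^\nu,\qquad f(\nu)=\frac{\nu(\nu+4-\kappa+2\theta)}{4\kappa},$$
is a local martingale for each real $\nu$. Weighting by it adds a force point of weight $\nu$ at $z$.

The computation rests on two symmetries. The function $f(\nu)+\nu/\kappa$ is invariant under $\nu\mapsto\kappa-8-2\theta-\nu$, and $f(\nu)$ is invariant under $\nu\mapsto\kappa-4-2\theta-\nu$. Set $\nu_K=0$, and obtain $\nu_{i-1}$ from $\nu_i$ by the first reflection if $i$ is odd and by the second if $i$ is even. Explicitly,
$$
\begin{aligned}
K=2j-1:&\qquad \nu_{2i}=\kappa-4-2\theta-4(j-i),&&\nu_{2i+1}=4(j-i-1),\\
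K=2j:&\qquad \nu_{2i}=-4(j-i),&&\nu_{2i+1}=\kappa-8-2\theta+4(j-i).
\end{aligned}
$$
For $i<K$, the weight $\nu_i$ is negative if $i$ is even and positive if $i$ is odd. The distance from $\nu_i$ to the minimum of $h$ decreases with $i$. Substituting $\nu_0$ gives
$$\alpha=h(\nu_0)>h(\nu_1)>\dots>h(\nu_K)=0.\tag{5.1}$$

For stopping times $t_0\le t_1\le\dots\le t_K$, let $\mathcal N=\prod_{i<K}M^{\nu_i}_{t_{i+1}}/M^{\nu_i}_{t_i}$. This is the value at $t_K$ of a positive local martingale started from $1$. Since $M^0=1$, regrouping the factors and using the two symmetries yields
$$
\mathcal N=\frac1{M^{\nu_0}_{t_0}}\prod_{i=1}^K\Upsilon_{t_i}^{\,h(\nu_i)-h(\nu_{i-1})}\,R_i^{\,|\nu_i-\nu_{i-1}|},\qquad
R_i=\begin{cases}(S^{1/\kappa}/U)_{t_i},&i\text{ odd},\\ (|Z|^{1/\kappa}U)_{t_i},&i\text{ even}.\end{cases}\tag{5.2}
$$

**Proposition 5.1.** *Fix $c>0$. The probability that there are times $t_1\le\dots\le t_K$ before $z$ is swallowed with $\Upsilon_{t_1}\le\varepsilon$ and all $R_i\ge c$ is $\lesssim\varepsilon^\alpha$, locally uniformly in $z$.*

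*Proof.* Let $t_0=0$ and choose each $t_i$ as early as possible, so that it is a stopping time. On the event, (5.1) and (5.2) give $\mathcal N\gtrsim\varepsilon^{-\alpha}$. The expectation of $\mathcal N$ on this event is at most $1$. ∎

### 5.2. The lower bound

**Proposition 5.2.** *In each case there are $z$ and $c>0$ such that, for small $\varepsilon$, with probability $\gtrsim\varepsilon^\alpha$ the curve contains $k$ disjoint crossings of $\{5\varepsilon\le|\cdot-z|\le c\}$. In the boundary case, they occur before $z$ is swallowed.*

*Proof.* Call the force points appearing in $U$ *distant*. In Steps 1–3 we give them weight zero, so that $U=1$. We start at a time $t_0$ from any state with $|Z|\le1$ and $\Upsilon\ge100\varepsilon$.

*Step 1: The stopping times.* For odd $i$, run the curve from $t_{i-1}$ until $\Upsilon\le\min(\varepsilon,\Upsilon_{t_{i-1}}/100)$, and then until $S=1$. This defines $t_i$, and we call $[t_{i-1},t_i]$ an inward phase. For even $i$, set $t_i=t_{i-1}+1$ and call this an outward phase.

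By Koebe's theorem, each inward phase produces a new closest point to $z$, at distance at most $4\varepsilon$. Each outward phase adds a fixed amount of halfplane capacity, so the curve leaves the ball of radius $2c$ around $z$ if $c=c(z)$ is small. Completing all phases therefore gives the $k$ crossings. In the interior case, the last one is made on the way to $\infty$.

Let $\mathbb Q$ be the law under which $z$ has weight $\nu=\nu_i$ during $[t_i,t_{i+1}]$.

*Step 2: Under $\mathbb Q$, all phases are completed and $\varepsilon/\Upsilon_{t_K}$ is tight.* In the interior case, put $S=1/\cosh w$ and $du=dt/|Z|^2$. In the boundary case, put $Y=V^+-W$, $S=1/\cosh^2w$ and $du=dt/(4YZ)$. In the time $u$, the process $w\ge0$ is instantaneously reflected at $0$. Away from $0$, Itô's formula gives
$$dw=(A\coth w+A'\tanh w)\,du+\sqrt\kappa\,d\widetilde B,$$
where $\widetilde B$ is a Brownian motion, and we have the following.

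| | $A$ | $A'$ | $d\log X/du$ | $d\log\Upsilon/du$ |
|---|---|---|---|---|
| interior | $0$ | $4+\nu-\kappa/2$ | $-2$ | $-4/\cosh^2w$ |
| boundary | $4+2\rho-\kappa/2$ | $4+2\nu-\kappa/2$ | $-8$ | $-8/\cosh^2w$ |

Since $A<\kappa/2$, the point $0$ is accessible. In an inward phase we have $A+A'<0$. So $w$ is recurrent, $\Upsilon$ reaches its threshold, and the phase ends at a finite value of $u$.

In an outward phase we have $A+A'>0$. Moreover, $\log|Z|$ grows in $u$ at the rate $2+\nu-\kappa/2$ in the interior case and $2(4+2\rho+2\nu-\kappa)$ in the boundary case. Both rates are positive, so $z$ is not swallowed.

For large $w$, the drift is bounded away from zero. Hence the expected time that $w$ spends in a unit interval is bounded, uniformly in the interval and the starting point. This holds up to the next visit to $0$ in an inward phase, and for all time in an outward phase. It follows that $\int du/\cosh^2w$ has bounded expectation over these periods, which proves the tightness.

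*Step 3: Under $\mathbb Q$, the duration, $\sup|Z|$ and $\sup|W-W_{t_0}|$ are tight.* The bounds will be uniform in $\varepsilon$, $z$ and the initial state. In the interior case, $x=\operatorname{Re}Z$ satisfies
$$dx=(2+\nu)\frac{x}{|Z|^2}dt-\sqrt\kappa\,dB,\qquad dW=-\nu\frac x{|Z|^2}dt+\sqrt\kappa\,dB,$$
and $|Z|^2$ has drift $\kappa-4+2(4+\nu)x^2/|Z|^2$. This drift is bounded in outward phases. In inward phases $\nu<-4$, so it is at most $\kappa-4<0$. This controls the duration and $\sup|Z|$. In each phase, the increments of $W$ are linear combinations of those of $x$ and $B$.

In the boundary case, $Y\le Z$ and
$$dZ=\Big(\frac{2+\nu}Z+\frac\rho Y\Big)dt-\sqrt\kappa\,dB,\qquad dY=\Big(\frac\nu Z+\frac{2+\rho}Y\Big)dt-\sqrt\kappa\,dB.$$
In an inward phase, the drift of $Z$ is at most $(2+\nu+\rho)/Z<0$. Comparison with Brownian motion controls the duration, $\sup Z$ and $\int dt/Z$. In an outward phase, the drift of $Z^2$ is bounded above, which controls $\sup Z$. The drift of $Y$ is at least $\nu/Z>0$, which controls $\int dt/Z$. Finally, $dW=2\,dt/Z-dZ$.

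Thus there is a constant $C$ such that, with $\mathbb Q$-probability at least $1/2$, these three quantities and $\varepsilon/\Upsilon_{t_K}$ are at most $C$. On this event, (5.2) gives $\mathcal N\lesssim\varepsilon^{-\alpha}/M^{\nu_0}_{t_0}$. By Girsanov's theorem, $\mathcal N$ is the density of $\mathbb Q$ at time $t_K$. So the unweighted probability of the event is $\gtrsim M^{\nu_0}_{t_0}\varepsilon^\alpha$.

*Step 4: Restoring the distant force points.* Suppose they are at distance at least $L$ from $W_{t_0}$, with $L$ large in terms of $C$. By [SW05], restoring their weights changes the law by a product of powers of mutual distances and of derivatives of the Loewner maps at these points. On the event of Step 3, each factor stays comparable to its initial value. The lower bound therefore persists.

It remains to reach such a state with positive probability. In the boundary case, take $z=L+1$ and let $t_0$ be the first time when $Z=1$. Since $g_t(z)-V^-_t$ increases, we have $W-V^-\ge L$ at that time. In the interior case, scaling gives a deterministic $t_0$ at which both $|V^\pm-W|\ge L$ with positive probability. The set of $z$ with $|Z_{t_0}|<1$ is open and nonempty, so some fixed rational point works with positive probability. We finally restrict to an event of positive probability on which $M^{\nu_0}_{t_0}$ and $\Upsilon_{t_0}$ are bounded below. ∎

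## 6. Combining the discrete and continuum estimates

By reflection symmetry, we may list halfplane arms from the left. We assume that the first one is red. We identify $D$ with $\mathbb H$ by a conformal map sending $a$ to $0$ and $b$ to $\infty$. Since $\kappa<4$ and $\rho>-2$, we have for every $r$
$$\alpha_4>2,\qquad \alpha_3^+>8/\kappa-1>1.\tag{6.1}$$

**Proposition 6.1.** *For each convention on weak arms and for small $\varepsilon$,*
$$\varepsilon^\alpha\lesssim\liminf_{n\to\infty}\pi(\varepsilon n,n)\le\limsup_{n\to\infty}\pi(\varepsilon n,n)\lesssim\varepsilon^\alpha.$$

*Proof. Step 1: Lower bounds.* Consider the $k$ disjoint crossings from Proposition 5.2. In the boundary case, scale so that $z$ corresponds to the midpoint of the bottom side of $D$. Since $z$ has not been swallowed, only the leftmost crossing can touch $\partial D$.

Apply Theorem 4.1 with both conventions for diagonals. With probability tending to one, each crossing is closely followed by a red strong path. If it avoids $\partial D$, it is also followed by a blue one. Choosing the colors alternately gives $k$ strong arms in a slightly smaller annulus. Lemma 2.3 and (F2) give the lower bound.

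*Step 2: Upper bound in the halfplane.* Center the annulus, with radii $4\varepsilon$ and $1$, at the midpoint of the bottom side of $D$. Let $J$ be the boundary interval of radius $\varepsilon$ around the center. Let $z$ be the boundary point at distance $2\varepsilon$ to the right of the center. Take the plan that continues all arms and gaps to $J$ at one end and to the top side of $D$ at the other. By Theorem 3.2, it is realized in $D_n$ with probability $\gtrsim\pi(\varepsilon n,n)$.

When it is realized, $\gamma_n$ must pass below each red arm and above each blue arm, in order. It therefore hits $J$ and the top side alternately, $k$ times in total. By Theorem 4.1, so does $\gamma$ in the limit, at times $t_1<\dots<t_k$.

Suppose that $z$ is not swallowed by time $t_k$. The process $T=g_t(z)-V^-$ is increasing, hence bounded below. At odd times $S=1$, so $R_i=T^{-\rho_-/(2\kappa)}\gtrsim1$. At even times $Z=T$, so $R_i=T^{(2+\rho_-)/(2\kappa)}\gtrsim1$. Also $\Upsilon_{t_1}\lesssim\varepsilon$, so Proposition 5.1 applies. If $k$ is odd, then $\gamma(t_k)\in J$ and $z$ cannot have been swallowed. This settles odd $k$, for all $r$ and all conventions.

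For even $k$, we must exclude that $\gamma$ hits the lower arc at a point $x$ beyond $z$ before $t_k$. Almost surely $x$ is not a corner. Until its $k$-th hit, $\gamma_n$ stays to the left of the last arm, which is blue. This arm must then pass between $\gamma_n$ and $x$. Together with the red vertices along $\gamma_n$, it gives halfplane arms $BRB$ around $x$, from distance $o(1)$ to a macroscopic distance. By the case $k=3$, (6.1) and a union bound along $\partial D$, the probability of this tends to zero.

*Step 3: Upper bound in the plane.* Center the annulus, with radii $\varepsilon$ and $1$, at the center $z$ of $D$. Number the gaps $1,\dots,2j$ counterclockwise, with a blue arm between gaps $1$ and $2$. Use dual lines to join the inner ports in the pairs $(1,2),(3,4),\dots$ and the outer ports in the pairs $(2,3),(4,5),\dots$. Join the outer ports of gaps $1$ and $2j$ to $a$ and $b$.

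With the radial segments, these lines form a simple curve from $a$ to $b$ that has $z$ on its left. Draw red lines closely along its left and blue lines closely along its right, attached to the ports of the arms and to $\partial D$. The outer picture is fixed, and the inner picture is fixed up to scaling by $\varepsilon$. So this plan is realized with probability $\gtrsim\pi(\varepsilon n,n)$.

When it is realized, $\gamma_n$ is confined to a winding strip. This strip consists of the sectors between consecutive arms and of thin tubes around the dual lines. Place a *gate*, meaning a segment across the tube, in the middle of each of the $2j-1$ joining arcs. Let $t_i$ be the time when $\gamma_n$ first hits the $i$-th gate. The odd gates are the inner ones.

At time $t_i$, the curve lies in the part of the strip before the gate, and it separates the red side of this part from the blue side. A path that enters this part from the red side and crosses it therefore first hits the curve on its left. From the blue side, it first hits the curve on its right. We now bound the quantities of Section 5 for $\gamma_n[0,t_i]$.

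- The curve stays away from $b$, so $|g_{t_i}(z)-V^\pm|\lesssim1$ and $U\gtrsim1$. Also $\Upsilon_{t_1}\lesssim\varepsilon$.

- A Brownian motion started near $b$ has probability bounded below of crossing the middle of the first tube from either prescribed side, without meeting the earlier strip elsewhere. Hence $|V^\pm-W|\gtrsim1$.

- Let $i$ be odd. A Brownian motion from $z$ can cross the tube just before the gate from the red side. It can also cross just after the gate and then come back, before the gate, from the blue side. By scale invariance, both probabilities are bounded below. Hence $S=\sin\arg Z\gtrsim1$. Since $|g_{t_i}(z)-V^\pm|\ge S\,|V^\pm-W|$, we get $U\lesssim1$ and $R_i\gtrsim1$.

- Let $i$ be even. Consider the circles around the gate with radii in $[s,2s]$, where $s$ is small and fixed but much larger than the width of the tube. Each contains a crosscut of the slit domain that separates the tip from $z$ and $b$. These crosscuts have harmonic measure bounded below as seen from near $b$, so their images under $g_{t_i}$ have diameter at least some $c>0$. Each image also meets the segment from $W$ to $g_{t_i}(z)$. If $|Z|<c/2$, each image thus crosses the annulus around $W$ with radii $|Z|$ and $c/2$. The family of crosscuts has modulus at least $(\ln2)/(2\pi)$, so conformal invariance gives $|Z|\gtrsim1$. Hence $R_i\gtrsim1$.

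Before the last gate, the strip meets $\partial D$ only near $a$, and $z$ is joined to $b$ by a path avoiding both the curve and that neighborhood. So $z$ is not swallowed in the limit. The bounds then pass to $\gamma$ by Theorem 4.1 and the continuity of harmonic measure. Proposition 5.1 completes the proof. ∎

*Proof of Theorems 1.1 and 1.2.* Reduce $\tau$ to an alternating sequence by merging repeated letters, and let $\alpha$ be the exponent of that sequence.

*Step 1: Alternating arms.* Cut $\Lambda_{m,n}$ into annuli of a large fixed ratio $L$. By Proposition 6.1, all but boundedly many of them have arm probability $\asymp L^{-\alpha}$, with constants independent of $L$. By Theorem 3.2, each cut costs a bounded factor. Letting $L\to\infty$, we obtain for every convention
$$\pi(m,n)=(m/n)^{\alpha+o(1)}\qquad\text{as } n/m\to\infty,\ m\ge m_0.\tag{6.2}$$
With Lemma 2.3 this gives the upper bounds in both theorems. For $m<m_0$, we use the smaller annulus $\Lambda_{m_0,n}$.

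By (6.1), there is also $\beta>0$ such that $\mathbb P(E(m,n))\lesssim(m/n)^{2+2\beta}$ for four arms in the plane, and $\mathbb P(E(m,n))\lesssim(m/n)^{1+\beta}$ for three arms in the halfplane. Either color may be the weak one.

*Step 2: Repeated colors.* Let $\pi$ now refer to strong arms, and fix $d\ge1$. We show that, for large $m$ and $n/m$, each arm can be replaced by $d$ disjoint ones with probability $\gtrsim\pi(m,n)$.

Use the following plan around $\Lambda_{8m,n/8}$, with $G=\mathbb G$. The dual lines run radially to dual circuits at radii $m/2$ and $2n$. Each colored line forks, at radii $3m$ and $n/3$, into $d$ disjoint lines that reach the boundary of $\Lambda_{m,n}$. This plan is realized with probability $\gtrsim\pi(m,n)$.

Suppose it is realized, but the strong monochromatic component in $\Lambda_{m,n}$ of some arm, say a red one, does not contain $d$ disjoint crossings. By Menger's theorem, this component has a minimal set $\mathcal X$ of fewer than $d$ vertices separating $\partial\Lambda_m$ from $\partial\Lambda_n$. Because of the forks, $\mathcal X$ contains a vertex $x\in\Lambda_{2m,n/2}$. Let $s$ be dyadic with $s\le\|x\|_\infty<2s$.

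By minimality, two red paths lead from $x$ to the two boundaries, and they are not connected in the component once $\mathcal X$ is removed. So every annulus around $x$ of radius at most $s/8$ that avoids $\mathcal X$ has four alternating arms, with weak blue arms. In the halfplane, let $t-1$ be the height of $x$. The four arms then occur at scales below $t$, and above $t$ we get the arms $RBR$ in half-annuli around the projection of $x$ to the axis.

After we discard the dyadic scales near points of $\mathcal X$, at most $2d$ ranges of scales remain. They can be chosen in $O((\log s)^{2d})$ ways. The events $E(m,s/4)$ and $E(8s,n)$ for the original sequence also occur, whenever these annuli are nonempty. By Theorem 3.2, the product of their probabilities is $\lesssim\pi(m,n)$.

We apply Lemma 2.3 and (F2), and sum over $x$ at scale $s$. In the plane, the total probability is
$$\lesssim\pi(m,n)\,(\log s)^{2d}\,s^2\,s^{-2-2\beta}.$$
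In the halfplane, it is
$$\lesssim\pi(m,n)\,(\log s)^{2d}\,s\sum_{t=1}^{2s}t^{-2-2\beta}(t/s)^{1+\beta}\lesssim\pi(m,n)\,(\log s)^{2d}s^{-\beta}.$$
The sum over dyadic $s\ge m$ is $o(\pi(m,n))$ as $m\to\infty$, which proves the claim. Taking $d\ge|\tau|$ and using (6.2), we get the lower bounds for all $m$ at least some constant $m_1$.

*Step 3: Small inner radius.* Write $k=|\tau|$. By monotonicity in $m$, it remains to treat $m=k$. Apply Step 2 with $d=30k$, and take $m_1\ge10k$. Discard the arms that start within distance $2k$ of a corner of $\Lambda_{m_1}$, and keep $k$ arms that spell $\tau$.

Their starting points can be joined to $\partial\Lambda_k$ by disjoint paths through $\Lambda_{k,m_1-1}$. To see this, take the $k$ straight inward segments of length $k$ from these points, the $k$ concentric circuits they cross, and $k$ vertical lines from these circuits to $\partial\Lambda_k$. Fewer than $k$ vertices miss one member of each family, so Menger's theorem applies.

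Close all edges incident to $\Lambda_{m_1-1}$, and give suitable colors to the boundedly many clusters that now meet $\Lambda_{m_1}$. By finite energy, this extends the arms to $\partial\Lambda_k$ at a cost independent of $n$. ∎
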